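\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}
\title{Quasiperiodicity in coupled generators of hyperchaos: analytic results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A four-dimensional model with hyperchaos and a dissipatively coupled pair of such models are studied analytically. We locate the end point of a supercritical Neimark--Sacker line and prove that a wedge of attracting two-frequency tori issues from it. For the coupled system we prove the existence of synchronous quasiperiodicity, of a tongue of three-frequency tori, and of four-frequency tori. We also construct uniformly hyperbolic subsystems, with any number of positive Lyapunov exponents, for which every sufficiently strong coupling produces a quasiperiodic torus attracting almost all trajectories.
\end{abstract}

\maketitle

Attractors with more than one positive Lyapunov exponent have been known since R\"ossler's example [1], and some systems that possess them also generate quasiperiodic oscillations. Kuznetsov and Sedova [2] computed Lyapunov charts for such a system, due to Chen et al.\ [3], and for two coupled copies of it. They found a Neimark--Sacker line, tori with two, three and four frequencies, a tongue of synchronous quasiperiodicity, and quasiperiodic windows created by the interaction of hyperchaotic subsystems. Related pictures were obtained for other generators in simulations and experiments [4--6]. Analytic work on related four-dimensional systems has dealt with bifurcations of equilibria [7--10], and general criteria for tori in averaged systems are given in [11,12]. As far as we know, the tori reported in [2] have not been proved to exist. Here we prove that tori of all these types occur in the same equations. We then prove the passage from hyperchaos to quasiperiodicity for a specially constructed class of subsystems.

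The model of [3] is
\begin{equation}\label{model}
\begin{array}{ll}
\dot x=a(y-x)+eyz,\qquad & \dot y=cx-dxz+y+u,\\
\dot z=xy-bz, & \dot u=-ky .
\end{array}
\end{equation}
As in [2], we set $a=35$, $c=25$, $d=5$, $e=35$ and vary $k$ and $b$. We start from $b=0$, where the $z$-axis consists of equilibria. Put $s=-u/k$, $m=a-1$, $A=a+ez$, $C=c-dz$ and $\Phi=AC$. For frozen $z$ the other equations are linear:
\[
\dot x=-ax+Ay,\qquad \dot y=Cx+y-ks,\qquad \dot s=y .
\]
Let $L$ denote the derivative along this linear system. Three properties are checked by direct calculation.
\begin{enumerate}
\item The characteristic polynomial is $\lambda^3+m\lambda^2+(k-a-\Phi)\lambda+ak$. Its roots are $\pm i\omega$ and $-m$, with $\omega^2=ak/m$, when $\Phi=\Phi_0=-a-k/m$. This happens at
\[
z_0=2+\sqrt{46/5+k/5950}.
\]
\item For small $Z=z-z_0$ the roots are $\lambda$, $\bar\lambda$ and $-r$. With $\sigma={\rm Re}\,\lambda$ we have $r=m+2\sigma$, $|\lambda|^2=ak/r$ and
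\begin{equation}\label{sigma}
\Phi-\Phi_0=-gZ-175Z^2=2\sigma M/m ,
\end{equation}
where $M=|\lambda|^2+mr$ and $g=350(z_0-2)$.
\item The quadratic form
\[
P=\frac{y^2}{2}+\frac{mks^2}{2a}-\frac1A\left(xy+\frac{Cx^2}{2a}-\frac{ksx}{a}\right)
\]
satisfies
\begin{equation}\label{LP}
LP=\frac{2\sigma M}{aA}\,xy .
\end{equation}
\end{enumerate}

Write $M_0=m^2+\omega^2$ and define
\[
w_0=\frac{1}{4aM_0}\left(\frac{6a^2+2\omega^2-4k}{1+z_0}+90a\right),
\]
\begin{equation}\label{nu}
\nu(k)=\frac{g(m^2-\omega^2)}{M_0^2}-\frac{1}{z_0(1+z_0)}+w_0 .
\end{equation}
Substitution gives $\nu(1030)\approx0.0013$ and $\nu(1040)\approx-0.0012$, and $-3\cdot10^{-4}<d\nu/dk<-2\cdot10^{-4}$ between these points. So $\nu$ has one zero there, $k_*\approx1035$. All numerical bounds below come from substitution in the displayed formulas and hold for $1030\le k\le1040$.

\medskip
\noindent\textbf{Theorem 1.} \textit{There is a number $\delta_0$ such that model (\ref{model}) has a supercritical Neimark--Sacker line $k=k_*-\delta_0b+o(b)$, ending at $(k_*,0)$. Let $\delta_0<\delta_1<\delta_2$ and let $b_0$ be small. At every point of the wedge
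\[
k=k_*-\delta b,\qquad \delta_1\le\delta\le\delta_2,\qquad 0<b<b_0,
\]
the model has a normally hyperbolic attracting two-dimensional torus. The motion on it is quasiperiodic on a subset of the wedge whose relative area tends to one as $b_0\to0$.}
\medskip

The fast frequency tends to $\omega\approx32.6$. The slow one is of order $\sqrt b$, and is about $9.1\sqrt b$ near the bifurcation line.

We use two classical results. Estimates of remainders always include a fixed large number of derivatives.

(I) A compact normally hyperbolic invariant manifold persists under small perturbations, together with its stable manifold, and is the largest invariant set in a neighborhood. If the unperturbed flow on it is linear, the continuation has any prescribed finite smoothness [13,14]. For $\dot h=-\Lambda h+O(\epsilon)$, $\dot\theta=\Omega+O(\epsilon)$ with fixed $\Lambda>0$, the torus is a graph $h=O(\epsilon)$, uniformly in $\Omega$ [15].

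(II) Let $\dot\theta=\Omega+F(\theta,\Omega)$ on a torus, with $\Omega$ in a box of side $l$. Suppose that $\|F\|+l\|\partial_\Omega F\|\le\epsilon l$ in a $C^j$ norm of sufficiently high order, with $\epsilon$ small. Then, outside a set of $\Omega$ of relative measure $O(\sqrt\epsilon)$, the flow is smoothly conjugate to a Diophantine linear flow, by a map $O(\sqrt\epsilon)$-close to the identity. This is the KAM theorem with Diophantine constant $\sqrt\epsilon\,l$ [16].

The proof draws on Hopf bifurcation on a line of equilibria [17], the entry--exit relation [18], and the Toda approximation used for lasers [19]. The difficulty is that at the first order of averaging the bifurcation is completely degenerate. Identity (\ref{LP}) makes the deciding higher-order coefficient accessible by hand.

\medskip
\noindent\textit{Proof. Step 1: an approximate integral for $b=0$.} Use the eigenbasis
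\[
(x,y,s)=\zeta\mathbf v+\bar\zeta\bar{\mathbf v}+\zeta_3\mathbf v_3,\qquad
\mathbf v=(An,1,1/\lambda),\qquad \mathbf v_3=(A,\,a-r,\,1-a/r)/a,
\]
where $n=1/(\lambda+a)$. Let $F_{j_1j_2j_3}$ be the coefficient of $\zeta^{j_1}\bar\zeta^{j_2}\zeta_3^{j_3}$ in a polynomial $F$. The operator $L$ multiplies it by $j_1\lambda+j_2\bar\lambda-j_3r$. At $z_0$ this factor vanishes only for powers of $|\zeta|^2$.

Put $N=|\lambda+a|^2$ and $\alpha=1/(1+z)$. From (\ref{LP}),
\[
P_{110}=\frac{2M(\sigma+a)}{aN},\qquad P_{200}=\frac{\sigma Mn}{a\lambda},
\]
and $P=P_{110}|\zeta|^2$ at $z_0$. Differentiation at fixed $(x,y,s)$ gives
\[
P_z=\frac xA\,\ell,\qquad \ell=\alpha\Big(y-\frac{ks}{a}\Big)+\frac{15x}{A},\qquad
\ell_{100}=\alpha\Big(1-\frac{k}{a\lambda}\Big)+15n .
\]
Consequently
\[
(xyP)_{220}=2A\,{\rm Re}\,(nP_{110}+\bar nP_{200}),\qquad
(xyP_z)_{220}=2A\,{\rm Re}\,(n^2\bar\ell_{100}+2|n|^2\ell_{100}).
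\]
The ratio $w(z)=(xyP_z)_{220}/(xyP)_{220}$ equals
\begin{equation}\label{w}
w=\frac{a\,[\alpha U+90(\sigma+a)]}{2M\,[2(\sigma+a)^2+\sigma^2N/|\lambda|^2]},
\end{equation}
\[
U=4(\sigma+a)^2+2N-\frac{2k}{a}(\sigma+2a)-2r\sigma-\frac{4Nr\sigma}{a^2}.
\]
In particular $w(z_0)=w_0$.

We seek $I=f(z)+G(z)P+I_4+I_6$, where $I_j$ is a form of degree $j$ in $(x,y,s)$ with coefficients depending on $z$. Primes denote derivatives in $z$. Since $\dot I=LI+xy\,\partial_zI$, the quadratic terms cancel if
\begin{equation}\label{f}
f'=-\frac{2\sigma MG}{aA},\qquad f(z_0)=0 .
\end{equation}
Take $G=G_0(1+\gamma Z^3)$, where $G_0'=-wG_0$, $G_0(z_0)=1$, and $\gamma$ is a constant. Let $\kappa=(xy)_{110}=2A\,{\rm Re}\,n$ and $\kappa_0=\kappa(z_0)$, and put
\[
\Pi=xy/\kappa_0,\qquad E=P_z-wP,\qquad V=G_0\Pi E .
\]
By the choice of $w$, $V_{220}=0$ for all $z$. Hence $LT=-V$ has an analytic solution with $T_{220}=0$. The quartic equation $LI_4=-xy\,\partial_z(GP)$ then has the analytic solution
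\[
I_4=\kappa_0\Big[T-\frac{3\gamma P_{110}}{4\sigma'}\,Z|\zeta|^4\Big]+O(Z^2).
\]
The equation $LI_6=-xy\,\partial_zI_4$ is solvable at $z_0$ if its right side has no term $|\zeta|^6$. This fixes
\begin{equation}\label{gamma}
\gamma=\frac{4\sigma'}{3P_{110}}\,(\Pi\,\partial_zT)_{330}\Big|_{z_0}.
\end{equation}
With this choice, $\dot I$ contains only terms of degree at least seven in $(x,y,s,Z)$.

\medskip
\noindent\textit{Step 2: the bound $|\gamma|<0.02$.} At $z_0$ we have $\lambda'=-g/[2(m+i\omega)]$ and
\[
\omega>32.5,\quad |n|<0.021,\quad |\lambda'|<11.4,\quad |\sigma'|<8.3,\quad P_{110}>1.93,
\]
\[
0<w_0<0.0131,\quad |\ell_{100}|<0.41,\quad |\ell_{100}'|<0.17,\quad |\ell_{001}|<0.44 .
\]
Put $q=n/(2\,{\rm Re}\,n)$. Then $\Pi_{110}=1$, $\Pi_{200}=q$ and $\Pi_{101}=(1+n)N/(2a^2)$, with
\[
|q|<0.69,\qquad |q'|<0.33,\qquad |\Pi_{101}|<0.96 .
\]
Also $E_{200}=n\ell_{100}$ and $E_{101}=n\ell_{001}+\ell_{100}/a$, while $V_{220}=0$ gives $E_{110}=-2\,{\rm Re}(\bar qE_{200})$. Therefore
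\[
|E_{200}|<0.0087,\qquad |E_{110}|<0.012,\qquad |E_{101}|<0.021 .
\]
Multiplying by $\Pi$,
\[
|V_{400}|<0.006,\quad |V_{310}|<0.017,\quad |V_{301}|<0.023,\quad |V_{211}|<0.056 .
\]
The corresponding eigenvalues of $L$ exceed $130$, $65$, $103$ and $47$ in modulus, so
\[
|T_{400}|<5\cdot10^{-5},\quad |T_{310}|<2.7\cdot10^{-4},\quad |T_{301}|<2.3\cdot10^{-4},\quad |T_{211}|<1.2\cdot10^{-3}.
\]

We need the derivative of one coefficient. For all $z$ near $z_0$,
\[
V_{310}=G_0\frac{\kappa}{\kappa_0}\left[(1-|q|^2)E_{200}-q^2\bar E_{200}\right],\qquad E_{200}=n\ell_{100}-wP_{200}.
\]
At $z_0$, $|(G_0\kappa/\kappa_0)'|<0.51$ and $|E_{200}'|<0.0102$. Hence $|V_{310}'|<0.027$. From $T_{310}=-V_{310}/(3\lambda+\bar\lambda)$ we get $|T_{310}'|<6\cdot10^{-4}$.

The eigenbasis also depends on $z$. Solving $\mathbf v'=\beta_0\mathbf v+\beta_1\bar{\mathbf v}+\beta_2\mathbf v_3$ at $z_0$ gives
\[
\frac{\beta_2}{a}\Big(1-\frac aN+\frac{\omega^2}{mN}\Big)=n\Big(\alpha-\frac{2a\lambda'}{N}\Big),\quad
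\beta_0+\beta_1=-\frac{\beta_2}{a},\quad
\beta_0-\beta_1=\frac{i\lambda'}{\omega}+\frac{i\omega\beta_2}{am}.
\]
Thus $|\beta_0|,|\beta_1|<0.19$ and $|\beta_2|<0.38$. On the plane $\zeta_3=0$ we have $\partial_z\zeta=-\beta_0\zeta-\bar\beta_1\bar\zeta$ and $\partial_z\zeta_3=-\beta_2\zeta-\bar\beta_2\bar\zeta$. It follows that
\begin{align*}
(\partial_zT)_{220}&=-2\,{\rm Re}\,(3\bar\beta_1T_{310}+\bar\beta_2T_{211}),\\
(\partial_zT)_{310}&=T_{310}'-(3\beta_0+\bar\beta_0)T_{310}-4\bar\beta_1T_{400}-\beta_2T_{211}-\bar\beta_2T_{301}.
\end{align*}
Their moduli are below $1.22\cdot10^{-3}$ and $1.4\cdot10^{-3}$. Hence
\[
|(\Pi\,\partial_zT)_{330}|=\big|(\partial_zT)_{220}+2\,{\rm Re}\,[\bar q\,(\partial_zT)_{310}]\big|<3.2\cdot10^{-3},
\]
and (\ref{gamma}) gives $|\gamma|<0.02$.

\medskip
\noindent\textit{Step 3: reduction to the plane.} For small $b$, model (\ref{model}) has an attracting three-dimensional center manifold near $(0,0,z_0,0)$. We choose it symmetric under $(x,y,u)\to(-x,-y,-u)$, so that it contains a piece of the $z$-axis. On it we bring the equations to normal form to a high order, by symmetric changes that fix the axis, and for now drop the remainder. The truncated system commutes with rotations of $\zeta$. To the order of truncation, $R=|\zeta|^2$ and $Z$ obey
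\[
\dot R=R\,[2\sigma(z)+O(R)+O(b)],\qquad \dot Z=-bz+R\,(\kappa_0+\dots).
\]

For $b=0$, division by $R$ makes this field nonsingular. It therefore has an analytic integral $\hat I(R,Z)$ which, on $Z=0$, equals the average of $I$ over rotations. Give $Z$ weight one and $R$ weight two. By Step 1, the derivative of the averaged $I$ along the divided field has weight at least five. Integrating from $Z=0$ to the axis gives $\hat I(0,Z)=f(z)+O(Z^6)$.

Since $f''(z_0)>0$ and $P_{110}>0$, we can use the coordinates
\[
Y={\rm sgn}(Z)\sqrt{2\hat I(0,Z)},\qquad \hat R=\hat I(R,Z)-\hat I(0,Z).
\]
Then $\hat I=\hat R+Y^2/2$. After division by a positive function, the system becomes
\begin{equation}\label{plane}
\dot{\hat R}=\hat R(-Y+b\,p_1),\qquad \dot Y=\hat R-bB+b\hat R\,p_2 ,
\end{equation}
where $p_1,p_2$ are analytic and $B=B(Y,k)$. On the axis the dividing function is $-2\sigma/Y$, and $\dot z=-bz$ in the original time. Thus, by (\ref{f}),
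\begin{equation}\label{B}
B=-\frac{zf'}{2\sigma}+O(Z^4)=\frac{zMG}{aA}+O(Z^4).
\end{equation}

Let us expand $B$. With $\phi=-(gZ+175Z^2)/M_0$ and $p=(m^2-\omega^2)/M_0$, inversion of (\ref{sigma}) gives
\[
\ln\frac{M}{M_0}=p\phi+\frac{1-p-3p^2}{2}\,\phi^2-\frac{3+9p-12p^2-20p^3}{6}\,\phi^3+\dots
\]
Here $0.038<p<0.044$ and $0.481<g/M_0<0.484$. The coefficient of $Z^2$ in this series lies in $(0.107,0.109)$, and that of $Z^3$ in $(0.097,0.101)$. For $\ln(z/A)$ these coefficients are about $-0.006$ and $0.001$.

Formula (\ref{w}) gives $w=w_0+w_1Z+w_2Z^2+\dots$ with $0<w_1<0.005$ and $|w_2|<0.002$. For instance, at $k=1035$ we have $\tau=2\sigma/m\approx-0.482Z-0.088Z^2$ and
\[
10^3w\approx(17.2-22.1\tau-2.7\tau^2)\,\alpha+10.1-5.3\tau-4.8\tau^2 .
\]
Adding the contributions and using Step 2, we obtain
\[
\ln(B/B_0)=-\nu Z+B_2Z^2+B_3Z^3+\dots,\qquad B_2>0,\quad B_3>0.07,
\]
where $B_0=B(0,k)>0$ and $\nu$ is the function (\ref{nu}).

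By (\ref{f}), $f'=f''(z_0)Z(1+\chi Z+\dots)$ with $\chi=175/g-\alpha(z_0)-w_0<0$. So $\hat Y=Y/\sqrt{f''(z_0)}$ satisfies $Z=\hat Y-\chi\hat Y^2/3+\dots$. The coefficient of $\hat Y$ in $B/B_0$ is $-\nu$. At $k=k_*$ the coefficient of $\hat Y^3$ is
\begin{equation}\label{Gamma}
\Gamma=B_3-\tfrac23\chi B_2>0.07 .
\end{equation}

\medskip
\noindent\textit{Step 4: the slow oscillation.} In (\ref{plane}) put
\[
b=\varepsilon^2,\quad k=k_*-\varepsilon^2\delta,\quad \hat R=\varepsilon^2B_0e^\rho,\quad
Y=\varepsilon\sqrt{B_0}\,\eta+\varepsilon^2p_1^0,
\]
where $p_1^0$ is the value of $p_1$ at $\hat R=Y=b=0$. Rescale time by $\varepsilon\sqrt{B_0}$. With $\varkappa^2=B_0/f''(z_0)$ and $\nu_1=|d\nu/dk|$, both taken at $k_*$, we get
\begin{align*}
\dot\rho&=-\eta+\varepsilon^2c_1\eta+\varepsilon^3(c_2e^\rho+c_3\eta^2+c_4)+O(\varepsilon^4),\\
\dot\eta&=e^\rho-1+\varepsilon^2(c_5e^\rho+c_6\eta^2)
+\varepsilon^3\eta\,(c_7e^\rho+c_8+\varkappa\nu_1\delta-\varkappa^3\Gamma\eta^2)+O(\varepsilon^4).
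\end{align*}
The constants $c_j$ do not depend on $\delta$, and their values are not needed.

At $\varepsilon=0$ this is the Toda oscillator, with energy $h=\eta^2/2+e^\rho-1-\rho$. The terms of order $\varepsilon^2$ are reversible under $(\eta,t)\to(-\eta,-t)$ and leave its orbits closed. To leading order, the change of $h$ over one turn is therefore the integral of the divergence of the $\varepsilon^3$ terms over the interior of the orbit.

Let $S(h)$ be the area of this interior. The integral of $e^\rho-1$ over it is zero. The integral of $\eta^2$ is $\int_0^hS$, because its derivative is $\oint\eta^2dt=S$. So the change of $h$ is
\begin{equation}\label{dh}
\varepsilon^3\varkappa S(h)\left[\nu_1(\delta-\delta_0)-3\Gamma\varkappa^2D(h)\right]+O(\varepsilon^4),\qquad D=\frac1S\int_0^hS,
\end{equation}
where $\delta_0=-(c_2+c_7+c_8)/(\varkappa\nu_1)$.

The energy is convex, so $\sqrt S$ is concave by the Brunn--Minkowski inequality. Bounding $\sqrt S$ by its tangent at $h$ gives $S_h\int_0^hS\le\frac23S^2$, where $S_h=dS/dh$. Hence $dD/dh\ge1/3$, and $D$ increases from $0$ to $\infty$. By (\ref{Gamma}) and (\ref{dh}), the equilibrium undergoes a supercritical Hopf bifurcation at $\delta=\delta_0+O(\varepsilon)$. For $\delta_1\le\delta\le\delta_2$ there is a hyperbolic stable cycle, which attracts at a rate of order $\varepsilon^4$ in the original time.

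Together with the rotation of $\zeta$, the cycle gives a torus with a linear flow. Now restore the remainder of the normal form. In Floquet coordinates near the torus,
\[
\dot{\tilde h}=-\varepsilon^4\Lambda\tilde h+O(\tilde h^2)+O(\varepsilon^{2j}),\qquad
\dot\theta=\Omega(k,b)+O(\tilde h)+O(\varepsilon^{2j}).
\]
Here $\Lambda$ is bounded away from zero, and $j$ is as large as we wish. After scaling $\tilde h$ by $\varepsilon^j$ and time by $\varepsilon^4$, result (I) gives the attracting torus of (\ref{model}). The flow on it differs from the linear one by an arbitrarily high power of $\varepsilon$.

Likewise, the equilibrium of (\ref{plane}) gives a periodic orbit. The remainder changes the multipliers and the first Lyapunov coefficient of its Poincar\'e map by an arbitrarily high power of $\varepsilon$, since the small denominators involved are at least of order $\varepsilon$. The Hopf bifurcation thus becomes the stated Neimark--Sacker line.

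\medskip
\noindent\textit{Step 5: the frequencies.} The two components of $\Omega$ have the form
\[
\omega(k_*)+\varepsilon^2\Omega_1(\delta)+O(\varepsilon^3),\qquad \varepsilon\Omega_2(\delta)+O(\varepsilon^2),
\]
where $\Omega_2$ is inversely proportional to the Toda period $S_h$. By property 2,
\[
{\rm Im}\,\lambda=\omega-\frac{\omega\sigma}{m}+\Big(\frac{3\omega}{2m^2}-\frac1{2\omega}\Big)\sigma^2+\dots
\]
On the cycle $\langle e^\rho\rangle=1+O(\varepsilon)$ and $\langle\dot R/R\rangle=0$. Hence $\langle R\rangle$ and $\langle\sigma\rangle$ are multiples of $b$ independent of $\delta$, up to $O(\varepsilon^3)$. Since $\langle\eta^2\rangle=S/S_h$,
\[
\Omega_1={\rm const}-\frac{d\omega}{dk}\,\delta+\Big(\frac{3\omega}{2m^2}-\frac1{2\omega}\Big)\sigma'^2\varkappa^2\frac{S}{S_h}.
\]
As $h\to\infty$ we have $S_h\sim2\sqrt{2h}$, so $S/S_h\sim5D/3$. By (\ref{Gamma}) and (\ref{dh}), the last term is below $0.005\,\delta$ for large $\delta$, whereas $d\omega/dk>0.015$. Therefore the analytic function $\Omega_1/\Omega_2^2$ tends to $-\infty$ and is not constant.

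The Jacobian of $\Omega$ with respect to $(\varepsilon,\delta)$ is
\[
-\varepsilon^2\Omega_2^3\,\frac{d}{d\delta}\big(\Omega_1/\Omega_2^2\big)+O(\varepsilon^3).
\]
Its leading term vanishes at no more than finitely many $\delta\in[\delta_1,\delta_2]$. Away from these values we apply (II) in boxes whose side is a fixed power of $\varepsilon$, with $j$ large. This completes the proof. $\square$

\medskip
We now pass to two subsystems. Write $\mathbf p=(k,b)$ and $\mathbf X=(x,y,z,u)$, and let $\mathbf F_{\mathbf p}$ be the vector field (\ref{model}). The coupled system of [2] is
\begin{equation}\label{pair}
\dot{\mathbf X}_1=\mathbf F_{\mathbf p_1}(\mathbf X_1)+\mu(\mathbf X_2-\mathbf X_1),\qquad
\dot{\mathbf X}_2=\mathbf F_{\mathbf p_2}(\mathbf X_2)+\mu(\mathbf X_1-\mathbf X_2).
\end{equation}

\textit{The first scenario.} Here both subsystems oscillate on tori. Fix one of the points $\mathbf p_0$ selected in Step 5. Its torus is $\mathbf X(\theta)$, with $\dot\theta=\Omega^0$ and $\Omega^0$ Diophantine. Let $W$ be the average over $\theta$ of the $\mathbf p$-derivative of the vector field on the torus. It differs from $\partial\Omega/\partial\mathbf p$ by a high power of $\varepsilon$, so it is invertible. We measure the detunings in units of the coupling:
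\[
\Delta_j=W(\mathbf p_j-\mathbf p_0)/\mu,\qquad \Delta=\Delta_2-\Delta_1 .
\]

\noindent\textbf{Theorem 2.} \textit{There are constants $0<\Delta_-<\Delta_+$ and a nonzero vector $\mathbf n\in\mathbb Z^2$ with the following property. Let $K>\Delta_+$, let $|\Delta_1|,|\Delta_2|<K$, and let $\mu>0$ be small enough, depending on $K$. Then system (\ref{pair}) has an attracting four-dimensional torus, with phases $\theta_1,\theta_2\in\mathbb T^2$.}

\textit{(a) If $|\Delta|<\Delta_-$, it contains an attracting two-dimensional torus on which both components of $\theta_2-\theta_1$ stay bounded.}

\textit{(b) If $|\Delta|>\Delta_+$, then $\theta_2-\theta_1$ is unbounded on all its trajectories. If also $|\mathbf n\cdot\Delta|<\Delta_-$, it contains an attracting three-dimensional torus on which $\mathbf n\cdot(\theta_2-\theta_1)$ stays bounded.}

\textit{(c) The tori in (a) and (b) are quasiperiodic for a fraction of the corresponding $(\Delta_1,\Delta_2)$ that tends to one as $\mu\to0$. The whole torus carries four-frequency motion for a fraction $1-O(K^{-1/2})$ of all $(\Delta_1,\Delta_2)$.}

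\medskip
\noindent\textit{Proof.} By (I), the product of the two tori persists. To first order, the perturbed flow on it is found by projecting the perturbation along the stable directions; compare the phase equations of [20]. Let $Q(\theta)$ be this projection, written in the phase coordinates, so that $Q\,\partial\mathbf X/\partial\theta$ is the unit matrix.

We remove the first-order harmonics $\exp i(\mathbf l_1\cdot\theta_1+\mathbf l_2\cdot\theta_2)$ with $\mathbf l_1+\mathbf l_2\ne0$ by a near-identity change. The divisors $(\mathbf l_1+\mathbf l_2)\cdot\Omega^0$ are Diophantine, so only finitely many derivatives are lost. With $\psi=\theta_2-\theta_1$, the result is
\begin{equation}\label{phase}
\dot\theta_1=\Omega^0+\mu[\Delta_1+H(\psi)]+O(\mu^2),\qquad
\dot\psi=\mu[\Delta-J(\psi)]+O(\mu^2),
\end{equation}
\[
H(\psi)=\big\langle Q(\theta)[\mathbf X(\theta+\psi)-\mathbf X(\theta)]\big\rangle_\theta,\qquad J(\psi)=H(\psi)-H(-\psi).
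\]
The function $J$ is odd, and its Jacobian matrix at zero is twice the unit matrix. So for small $\Delta$ the planar flow $\dot\psi=\Delta-J(\psi)$ has a hyperbolic stable equilibrium. For $|\Delta|>\max|J|+1$, the product $\Delta\cdot\psi$ grows without bound along every solution of (\ref{phase}).

A three-frequency tongue can be found without computing $J$. Expand $J=\sum J_{\mathbf l}\sin(\mathbf l\cdot\psi)$, with one term for each pair $\pm\mathbf l$. Taking the trace of the Jacobian matrix at zero gives
\[
\sum\mathbf l\cdot J_{\mathbf l}=4 .
\]
Group the terms by lines through the origin. For at least one primitive vector $\mathbf n$,
\begin{equation}\label{trace}
\sum_{j\ge1}j\,\mathbf n\cdot J_{j\mathbf n}>0 .
\end{equation}
Complete $\mathbf n$ to a basis $\mathbf n,\tilde{\mathbf n}$ of $\mathbb Z^2$. If $\mathbf n\cdot\Delta$ is small and $|\Delta|$ is large, the angle $\tilde{\mathbf n}\cdot\psi$ rotates fast. Averaging over it gives, for $\vartheta=\mathbf n\cdot\psi$,
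\[
\dot\vartheta=\mathbf n\cdot\Delta-\sum_{j\ge1}\mathbf n\cdot J_{j\mathbf n}\sin j\vartheta .
\]
By (\ref{trace}), this equation has a hyperbolic stable zero. The planar flow therefore has a hyperbolic stable cycle [15]. For large $\Delta_+$, the derivative of its frequency with respect to $\tilde{\mathbf n}\cdot\Delta$ is close to one.

Without the $O(\mu^2)$ terms, the equilibrium and the cycle give tori of (\ref{phase}) of dimensions two and three. Their flows are conjugate to linear ones, and they attract at a rate of order $\mu$. By (I) they persist, which proves (a) and (b).

Their frequencies can be varied independently over boxes of side of order $\mu$, by changing $\Delta_1$ and, for the cycle, $\tilde{\mathbf n}\cdot\Delta$. So (II) applies with $\epsilon=O(\mu)$. On the four-dimensional torus we treat $\mu H$ and $\mu J$ as the perturbation. The box has side of order $K\mu$, and (II) applies with $\epsilon=O(1/K)$. This proves (c). $\square$

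\medskip
The angles $\arg(x_j+iy_j)$ used in [2] differ from the fast phases, up to orientation, by bounded amounts. Case (a) is thus synchronous quasiperiodicity in the sense of [2], with the slow phases locked as well. Near its tip the tongue lies between two cones of nonzero opening.

The tongue also extends to every $\mu>0$. For $\mathbf p_1=\mathbf p_2=\mathbf p_0$, the exponents transverse to the diagonal are those of one subsystem decreased by $2\mu$. The diagonal torus is therefore normally hyperbolic and attracting, and it persists for nearby $\mathbf p_1,\mathbf p_2$.

\medskip
\textit{The second scenario.} Now we ask whether coupling can create quasiperiodicity in subsystems that lack it. In the variables $\mathbf X_\pm=(\mathbf X_2\pm\mathbf X_1)/2$,
\[
\dot{\mathbf X}_-=-2\mu\mathbf X_-+O(1)
\]
on bounded sets. For large $\mu$ there is an attracting slow manifold $\mathbf X_-=O(1/\mu)$. The vector field on it differs by $O(1/\mu)$ from the mean of the two fields [13]. This principle is known [21]; in [22] it was used to obtain periodic motion from two chaotic Chua circuits.

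Model (\ref{model}) is affine in $\mathbf p$. Hence, if the midpoint of $\mathbf p_1$ and $\mathbf p_2$ lies in the wedge of Theorem 1, system (\ref{pair}) has an attracting synchronous torus for all large $\mu$, however far apart the two points are. For example, one can take $k_1=430$, a suitable $k_2$ near $1640$, and small $b_1=b_2$.

For model (\ref{model}) hyperchaos is known only numerically, and we do not prove it. In the following class of subsystems both the hyperchaos and its replacement by quasiperiodicity can be proved. As in (\ref{model}), the mismatched parameter enters linearly, and the coupling is again that of (\ref{pair}).

\medskip
\noindent\textbf{Theorem 3.} \textit{Let $n_+\ge2$ and $2\le n_0\le2n_+$, and let $\Omega\in\mathbb R^{n_0}$ have rationally independent components. There are a smooth family $\mathbf F_k=\mathbf F_0+k\mathbf G$ on a Euclidean space and a number $k_0$ with the following properties.}

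\textit{(a) For $k=\pm k_0$, almost every trajectory tends to a transitive uniformly hyperbolic attractor with exactly $n_+$ positive Lyapunov exponents.}

\textit{(b) If these two subsystems are coupled as in (\ref{pair}), then for every sufficiently large $\mu$ almost every trajectory tends to an $n_0$-dimensional torus. The flow on it is linear, with frequency vector exactly $\Omega$.}

\medskip
\noindent\textit{Proof.} Let $\mathcal M$ be the suspension manifold of the direct product of $n_+$ cat maps. Its coordinates are $\varphi\in\mathbb T^{2n_+}$ and $\vartheta\in[-\pi,\pi]$, with the gluing at $\vartheta=\pm\pi$. Define a field $\mathbf V_k$ on $\mathcal M$ by
\[
\dot\vartheta=k-\sin\vartheta,\qquad
\dot\varphi=\xi(\vartheta)\,(\Omega,\,-\sin\varphi_{n_0+1},\dots,-\sin\varphi_{2n_+}).
\]
Here $0\le\xi\le1$ is smooth, equal to one for $|\vartheta|\le1$ and to zero for $|\vartheta|\ge2$. For large $k_0$, the fields $\mathbf V_{\pm k_0}/k_0$ are $C^1$-close to the suspension flow and to its reverse. By structural stability [23], both are transitive Anosov flows with $n_+$ expanding directions.

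Take any embedding $\iota$ of $\mathcal M$ in a Euclidean space, and embed $\mathcal M$ by
\[
\big(e^{i\vartheta},\ \xi e^{i\varphi_1},\dots,\xi e^{i\varphi_{2n_+}},\ (1-\xi)\iota\big).
\]
For $|\vartheta|<1$ the image is part of a product of unit circles. Let ${\rm pr}$ be the nearest-point projection in a tubular neighborhood of $\mathcal M$.

Choose a function $\Psi$ equal to half the squared distance to $\mathcal M$ in that neighborhood, and to $|\mathbf X|^2/2+{\rm const}$ outside a large ball. We require its critical points off $\mathcal M$ to be nondegenerate and none of them to be a minimum. This is possible because the region between the neighborhood and the large sphere is connected, so critical points of index zero can be cancelled [24]. Set
\[
\mathbf F_k(\mathbf X)=\tilde\xi(\mathbf X)\,\mathbf V_k({\rm pr}\,\mathbf X)-\nabla\Psi(\mathbf X),
\]
where $\tilde\xi$ is a cutoff supported in the neighborhood and equal to one near $\mathcal M$. The two terms are orthogonal, so $\dot\Psi=-|\nabla\Psi|^2$. Every trajectory tends either to $\mathcal M$ or to an unstable hyperbolic equilibrium. Near $\mathcal M$ the distance to it decays as $e^{-t}$. This proves (a).

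The mean of the two fields is $\mathbf F_0$. We use in turn the Lyapunov functions $\Psi$, then $-\cos\vartheta$ on $\mathcal M$, and then $-\sum_{j>n_0}\cos\varphi_j$ on the fiber $\vartheta=0$. They show that the chain recurrent set of $\mathbf F_0$ consists of the unstable equilibria off $\mathcal M$, the fiber $\vartheta=\pi$, and the tori
\[
\vartheta=0,\qquad \varphi_j\in\{0,\pi\}\quad (j>n_0).
\]
All these sets are normally hyperbolic. Only the torus with $\varphi_j=0$ for all $j>n_0$ is attracting.

Since $\mathbf F_k+\mathbf X$ is bounded, the coupled system has an absorbing ball independent of $\mu$. For large $\mu$ every limit set lies on the slow manifold, where the field is close to $\mathbf F_0$. By upper semicontinuity of the chain recurrent set [25], each trajectory eventually stays near one of the sets listed above. By (I), it lies on the stable manifold of the continuation of that set. All these stable manifolds have measure zero, except that of the attracting torus.

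It remains to find the flow on this torus. Let both subsystems have the same coordinates $e^{i\varphi_j}$, with $\varphi_j=0$ for $j>n_0$, and let their last block of coordinates vanish. The coupling then acts only on the first complex coordinates $\mathcal Z_1,\mathcal Z_2$. With $\vartheta_j=\arg\mathcal Z_j$ and $k_{1,2}=\pm k_0$,
\[
\dot{\mathcal Z}_j=i(k_j-\sin\vartheta_j)e^{i\vartheta_j}-(\mathcal Z_j-e^{i\vartheta_j})+\mu(\mathcal Z_{3-j}-\mathcal Z_j).
\]
The mean of these planar fields has a hyperbolic equilibrium at $\mathcal Z=1$. So the pair has an equilibrium within $O(1/\mu)$ of $(1,1)$. At this equilibrium $\xi=1$, and the first $n_0$ angles rotate with frequencies $\Omega$. We have obtained an invariant torus near the attracting torus of $\mathbf F_0$, and by (I) it coincides with the continuation. $\square$

\medskip
Thus the autonomous, synchronous, three-frequency and four-frequency quasiperiodicity seen in [2] all provably occur in the same equations, with the same values of $a,c,d,e$. The proofs apply near the point $(k,b)\approx(1035,0)$ given by (\ref{nu}). They do not reach the value $b=12$ used in [2], and we have not computed $\delta_0$ or $b_0$. Quasiperiodicity produced by coupling hyperchaotic subsystems is established with any number of positive exponents and for almost all initial conditions, though for constructed subsystems of higher dimension. For two hyperchaotic copies of model (\ref{model}) itself it remains a numerical observation.

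\end{document}
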